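\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\vp}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sto}{\stackrel{s}{\to}}

\begin{document}

\title{Strong convergence of free products by Schur complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pisier's theorem that reduced free products, with or
without amalgamation, preserve strong convergence. A Schur complement shows
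that the strict positivity of a sum of free elements can be certified by
conditions involving one factor at a time. The theorem follows from this and
Arveson's extension theorem. Neither Khintchine inequalities nor
Toeplitz--Pimsner algebras are needed, and of the reduced free product we use
only its construction. The same argument allows the amalgam to vary.
\end{abstract}

Let $X^{(k)}$ ($k\in\N$) and $X$ be families of elements, indexed by the same
set, in $C^*$-probability spaces $(A^{(k)},\phi^{(k)})$ and $(A,\phi)$. One
writes $X^{(k)}\sto X$, and speaks of strong convergence, when every
$*$-polynomial $P$ satisfies
$$\phi^{(k)}(P(X^{(k)}))\to\phi(P(X))\quad\text{and}\quad
\|P(X^{(k)})\|\to\|P(X)\|.$$
The notion comes from the work of Haagerup and Thorbj{\o}rnsen \cite{HT} and of
Male \cite{M} on random matrices.

In the appendix to \cite{M}, Shlyakhtenko showed that strong convergence
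survives the adjunction of free creation operators. Skoufranis \cite{S}
replaced these by any fixed free family. Pisier
\cite[Theorems 4.2 and 7.1]{P2} proved that all the free factors may vary at
once, and that one may amalgamate over a fixed $C^*$-algebra. His proof rests on
the Khintchine inequality of Ricard and Xu \cite{RX}, supplemented in the
amalgamated case by Kasparov's absorption theorem. The simplest earlier proof we
know is due to Gao and Kunnawalkam Elayavalli \cite{GK}, who also let the
amalgam vary. It uses the gauge-invariant uniqueness theorem for
Toeplitz--Pimsner algebras, and a complete order embedding of the reduced free
product into a corner of such an algebra
\cite[Theorems 4.6.18 and 4.8.2]{BO}. See also Hayes \cite{Hay} on the question
of uniform continuity.

In this note these tools are replaced by the inversion of one block matrix
(Lemma \ref{key}). The only theorems we quote are Arveson's extension theorem
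and the basic property of multiplicative domains, neither of which concerns free
products. States and conditional expectations, and finite and infinite families
of factors, are handled by the same lines.

Several ideas are borrowed. Proposition \ref{ext}, the criterion through which
we pass, is in substance due to Hasegawa \cite[Corollary 4.2.7]{Has}, who
obtained it (for two factors and complementary projections) by means of
Cuntz--Pimsner algebras. Klisse and Pagliero \cite{KP} recently used his result
to embed free products in ultrapowers. We prove the criterion from scratch.
Lemma \ref{key} is a form of the subordination phenomenon of Voiculescu and
Biane \cite{V2,Bi,V3}, at a real point to the left of the spectrum. The link
between subordination and the branches of the free product space is found in
Lenczewski \cite{Len} and, for modules, in Liu \cite{Li}. The use of resolvents
to bound free sums with matrix coefficients goes back to Lehner \cite{Leh}, and
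the reduction to sums is Pisier's linearization trick \cite{P1}. What we add is
the observation that subordination yields the criterion, and hence the theorem,
in a few lines.

\section{Outline of the argument}

Consider the case of states $\phi_i$ on $C^*$-algebras $A_i$. On the free
product Hilbert space, let $p_i$ be the projection onto the words whose first
letter comes from $A_i$. Then
\begin{equation}\label{rel}
p_ip_j=0\quad(i\ne j),\qquad
(1-p_i)\,a\,(1-p_i)=\phi_i(a)(1-p_i)\quad(a\in A_i).
\end{equation}
Let $x$ be a finite sum of elements of the $A_i$, and suppose that $x$ is
positive and invertible in the reduced free product. We will see that
\begin{equation}\label{cert}
x=s+\sum\nolimits_j(y_j-s),\qquad \phi_j(y_j^{-1})=s^{-1},
\end{equation}
for some $s>0$ and some positive invertible $y_j\in A_j$. Conversely,
\eqref{rel} and \eqref{cert} force $y_j\ge s(1-p_j)$, and so
$$x\ge s\Big(1-\sum\nolimits_jp_j\Big)\ge0 .$$
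Thus $x$ stays positive whenever the $A_i$ are represented together with
projections satisfying \eqref{rel}. By linearization, all such representations
extend to the reduced free product. Finally, \eqref{rel} passes to the limit
along a strongly convergent sequence, and this gives the required upper bound
on norms.

\section{The free product module and some notation}

This section recalls Voiculescu's construction \cite{V1}; see also
\cite[\S4.7]{BO}. We fix a unital $C^*$-algebra $D$. Tensor products of modules
are interior tensor products over $D$, and $\B(H)$ is the algebra of adjointable
operators on a right Hilbert $D$-module $H$. For states, take $D=\CC$; the
modules are then Hilbert spaces.

\subsection{}\label{gns}
Let $\cA_i$ ($i\in I$) be unital $*$-algebras, each containing $D$ unitally. By
an \emph{expectation} on $\cA_i$ we mean a unital $D$-bimodule map
$\phi_i:\cA_i\to D$ that has a GNS representation by bounded operators. That is,
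$$\phi_i(a)=\langle\xi_i,\pi_i(a)\xi_i\rangle,$$
where $\pi_i:\cA_i\to\B(H_i)$ is a unital $*$-homomorphism and
$\pi_i(\cA_i)\xi_i$ is dense in $H_i$. This covers both the states and the
conditional expectations considered in \cite{P2}.

Let $A_i=\overline{\pi_i(\cA_i)}$. We identify $D$ with $\pi_i(D)$, and we keep
the name $\phi_i$ for the conditional expectation
$a\mapsto\langle\xi_i,a\xi_i\rangle$ from $A_i$ onto $D$. Its kernel is denoted
by $A_i^\circ$. We have $d\xi_i=\xi_id$ for $d\in D$, and an orthogonal
decomposition of bimodules $H_i=\xi_iD\oplus H_i^\circ$.

\subsection{}\label{fock}
The free product module is
$$H=\xi D\oplus\bigoplus_{m\ge1}\ \bigoplus_{i_1\ne i_2\ne\cdots\ne i_m}
H_{i_1}^\circ\otimes\cdots\otimes H_{i_m}^\circ ,$$
where $\xi D$ is a copy of $D$. Let $L_i$ be the sum of the summands with
$i_1=i$, and $K_i$ the sum of those with $i_m=i$. Let $p_i$ be the projection
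onto $L_i$. We identify $\xi_i$ with $\xi$, so that $H_i\subset H$.

We have $H=L_i^\perp\oplus(H_i^\circ\otimes L_i^\perp)=H_i\otimes L_i^\perp$,
with the conventions $\xi d\otimes\eta=d\eta$ and $\eta\otimes\xi d=\eta d$.
An element $a\in A_i$ acts on $H$ as $a\otimes1$. This extends its action on
$H_i$, so we may regard $A_i$ as a subalgebra of $\B(H)$. The copies of $D$ then
coincide. The \emph{reduced free product} is the $C^*$-algebra $A\subset\B(H)$
generated by the $A_i$. By definition,
\begin{equation}\label{create}
a\eta=a\xi\otimes\eta\in L_i\qquad(a\in A_i^\circ,\ \eta\in L_i^\perp).
\end{equation}
Since $p_i$ commutes with $D$, the relations \eqref{rel} follow.

Let $\cA$ be the algebraic free product of the $\cA_i$ over $D$, and let
$\pi:\cA\to A$ be the $*$-homomorphism extending the $\pi_i$. The free product
$\phi=\ast_{i\in I}\phi_i$ is defined by $\phi(a)=\langle\xi,\pi(a)\xi\rangle$.
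The space $\cA$ is spanned by $D$ and the \emph{reduced words} $a_1\cdots a_m$,
where $m\ge1$, $a_l\in\cA_{i_l}$, $\phi_{i_l}(a_l)=0$ and $i_l\ne i_{l+1}$. By
\eqref{create}, $\phi$ vanishes on reduced words and $\pi(\cA)\xi$ is dense in
$H$. Thus $\pi$ is the GNS representation of $\phi$.

\subsection{}\label{span}
Let $E\subset A$ be the linear span of the $A_i$. Each $x\in E$ can be written
\begin{equation}\label{dec}
x=d+\sum\nolimits_{j\in I}x_j\qquad(d\in D,\ x_j\in A_j^\circ),
\end{equation}
with $x_j=0$ outside a finite set $F\subset I$. We add an index $0\notin I$,
and put
$$H_0=\xi D,\qquad A_0=D=\B(H_0),\qquad x_0=0.$$
For $i\in I\cup\{0\}$ and $j\in I\setminus\{i\}$ we have $H_i\subset L_j^\perp$.
So \eqref{create} gives
\begin{equation}\label{col}
xh=(d+x_i)h+\sum\nolimits_{j\in I\setminus\{i\}}x_j\xi\otimes h
\qquad(h\in H_i).
\end{equation}
In particular the compression of $x$ to $H_i$ is $d+x_i$. Hence the
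decomposition \eqref{dec} is unique.

\subsection{}\label{mat}
Replacing $D$, $A_i$, $\phi_i$ by $M_N(D)$, $M_N(A_i)$, $\id\otimes\phi_i$
replaces $H_i$, $H$, $E$, $A$ by $M_N(H_i)$, $M_N(H)$, $M_N(E)$, $M_N(A)$.
Indeed, for Hilbert $D$-modules $X,Y$ with left $D$-actions, matrix
multiplication identifies $M_N(X)\otimes_{M_N(D)}M_N(Y)$ with
$M_N(X\otimes Y)$.

\section{Background on positivity}

We write $x\gg0$ when $x$ is positive and invertible. We need three standard
facts.

\subsection{(Schur complements)}\label{schur}
Let $x=\left(\begin{smallmatrix}a&v^*\\ v&T\end{smallmatrix}\right)\gg0$ act on
a direct sum of two Hilbert modules. Then $T\gg0$, the Schur complement
$y=a-v^*T^{-1}v$ satisfies $y\gg0$, and $y^{-1}$ is the compression of $x^{-1}$
to the first summand. The first assertion is clear, and the others can be read
from
$$x=\begin{pmatrix}1&v^*T^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}y&0\\0&T\end{pmatrix}
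\begin{pmatrix}1&0\\T^{-1}v&1\end{pmatrix}.$$

\subsection{}\label{ineq}
Let $y,t\gg0$ in a unital $C^*$-algebra, and let $e$ be a projection commuting
with $t$. Then
$$ey^{-1}e=t^{-1}e\quad\Longrightarrow\quad y\ge te.$$
Indeed, $w=y^{-1/2}t^{1/2}e$ satisfies $w^*w=e$, so
$y^{-1/2}(te)y^{-1/2}=ww^*\le1$.

\subsection{(Linearization)}\label{lin}
Let $\cH$ be a Hilbert space, and let $u:E\to B(\cH)$ be a completely positive
map whose restriction to each $A_i$ is a unital $*$-homomorphism. Then $u$
extends to a $*$-homomorphism on $A$.

To see this, recall Arveson's theorem \cite[Theorem 1.6.1]{BO}: a unital
completely positive map from an operator system $E\subset A$ to $B(\cH)$ has a
completely positive extension $\rho:A\to B(\cH)$. For any such $\rho$, the set
$$\{a\in A\mid \rho(a^*a)=\rho(a)^*\rho(a),\ \rho(aa^*)=\rho(a)\rho(a)^*\}$$
is a $C^*$-subalgebra on which $\rho$ is multiplicative
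\cite[Proposition 1.5.7]{BO}. Here it contains every $A_i$, so it is all of $A$.

\section{Main result}

\begin{dfn}
Let $\phi^{(k)}$ ($k\in\N$) and $\phi$ be $D$-valued expectations on a
$*$-algebra, with GNS representations $\pi^{(k)}$ and $\pi$. The notation
$\phi^{(k)}\sto\phi$ means that every element $a$ satisfies
$$\|\phi^{(k)}(a)-\phi(a)\|\to0\quad\text{and}\quad
\|\pi^{(k)}(a)\|\to\|\pi(a)\|.$$
\end{dfn}

The following is Theorem 7.1 of \cite{P2}. The case $D=\CC$ is Theorem 4.2
there.

\begin{thm}[Pisier]\label{main}
Let $I$ be any nonempty set. For $i\in I$, let $\phi_i^{(k)}$ $(k\in\N)$ and
$\phi_i$ be $D$-valued expectations on $\cA_i$ with $\phi_i^{(k)}\sto\phi_i$.
Then
$$\ast_{i\in I}\,\phi_i^{(k)}\sto\ast_{i\in I}\,\phi_i .$$
\end{thm}

We first prove two statements about a single free product.

\begin{lem}\label{key}
Let $x\in E$ satisfy $x\gg0$, and let $F$ be as in \ref{span}. There are $s\gg0$
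in $D$ and $y_j\gg0$ in $A_j$ $(j\in F)$ such that
$$x=s+\sum\nolimits_{j\in F}(y_j-s)\qquad\text{and}\qquad
\phi_j(y_j^{-1})=s^{-1}\quad(j\in F).$$
\end{lem}

\begin{proof}
Write $x$ as in \eqref{dec}. For $j\in I$, let $T_j\gg0$ be the compression of
$x$ to $K_j$, define $v_j:D\to K_j$ by $v_jb=x_j\xi b$, and put
$$c_j=v_j^*T_j^{-1}v_j\in\B(D)=D.$$
Both $v_j$ and $c_j$ vanish for $j\notin F$.

Fix $i\in I\cup\{0\}$, and let $j$ run over $I\setminus\{i\}$. Sorting words by
their endings gives
$$H=H_i\oplus\bigoplus\nolimits_{j}(K_j\otimes H_i).$$
Indeed, $K_j\otimes H_0=K_j$, while for $i\in I$ the module
$K_j\otimes H_i=K_j\oplus(K_j\otimes H_i^\circ)$ collects the words whose
indices end in $j$ or in $j,i$. We claim that in this decomposition, with
$H_i=D\otimes H_i$,
\begin{equation}\label{block}
x=\begin{pmatrix}d+x_i&(v_j^*\otimes1)_j\\[2pt]
(v_j\otimes1)_j&\bigoplus_j(T_j\otimes1)\end{pmatrix}.
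\end{equation}
The first column is \eqref{col}. For the others, let $\eta\in K_j$ be an
elementary tensor and let $h\in H_i$. An element of one of the algebras $A_l$
acts only at the left end of a word, where it adds, changes or removes one
letter. Hence $x\eta\in\xi D\oplus K_j$ and $x(\eta\otimes h)=(x\eta)\otimes h$.
(When $\eta$ has a single letter, we use $h\in L_j^\perp$ here.) Since
$\langle\xi,x\eta\rangle=\langle x\xi,\eta\rangle=v_j^*\eta$, we obtain
$$x(\eta\otimes h)=(v_j^*\eta)h+T_j\eta\otimes h,$$
which proves \eqref{block}.

The Schur complement of \eqref{block} is
$$y_i=d+x_i-\sum\nolimits_{j\in F\setminus\{i\}}c_j ,$$
and this operator on $H_i$ \emph{belongs to $A_i$}. By \ref{schur}, $y_i\gg0$
and $y_i^{-1}$ is the compression of $x^{-1}$ to $H_i$. Put
$s=y_0=d-\sum_{j\in F}c_j$. For $i\in F$, compressing further from $H_i$ to
$H_0$ gives $\phi_i(y_i^{-1})=s^{-1}$. Finally $y_i-s=x_i+c_i$, so that
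$s+\sum_{i\in F}(y_i-s)=x$.
\end{proof}

\begin{pro}[cf.\ \cite{Has}]\label{ext}
Let $B$ be a unital $C^*$-algebra, and let $\rho_i:A_i\to B$ $(i\in I)$ be
unital $*$-homomorphisms with a common restriction $\rho_0$ to $D$. Suppose that
$B$ contains mutually orthogonal projections $q_i$ $(i\in I)$ such that
\begin{equation}\label{relq}
(1-q_i)\rho_i(a)(1-q_i)=\rho_0(\phi_i(a))(1-q_i)\qquad(a\in A_i).
\end{equation}
Then there is a $*$-homomorphism $\rho:A\to B$ extending every $\rho_i$.
\end{pro}

\begin{proof}
Assume $B\subset B(\cH)$ unitally. Since \eqref{dec} is unique, the $\rho_i$
have a common linear extension $u:E\to B$. Let $x\in E$ with $x\gg0$. Take $s$
and $y_j$ from Lemma \ref{key}, and put $t=\rho_0(s)$. By \eqref{relq} with
$a=s$, the element $t(1-q_j)$ is self-adjoint, so $t$ commutes with $q_j$. By
\eqref{relq} with $a=y_j^{-1}$, together with \ref{ineq}, we have
$\rho_j(y_j)\ge t(1-q_j)$. Therefore
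$$u(x)=t+\sum\nolimits_{j\in F}(\rho_j(y_j)-t)
\ \ge\ t\Big(1-\sum\nolimits_{j\in F}q_j\Big)\ \ge\ 0.$$
Applying this to $x+\vp1$, for $x\ge0$ and $\vp\downarrow0$, shows that $u$ is
positive. By \ref{mat}, the same argument applies to the maps $\id\otimes\rho_i$
on $M_N(A_i)$ and the projections $1\otimes q_i\in M_N(B)$. So $u$ is completely
positive, and \ref{lin} provides $\rho$. Its range is generated by the
$\rho_i(A_i)$, hence lies in $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A superscript $(k)$ marks the objects of \ref{gns} and \ref{fock} built from the
$\phi_i^{(k)}$. For $a\in\cA_i$ we have
\begin{equation}\label{factor}
\|\pi^{(k)}(a)\|=\|\pi_i^{(k)}(a)\|\to\|\pi_i(a)\|.
\end{equation}
Taking sums and products, we see that $\sup_k\|\pi^{(k)}(a)\|<\infty$ for all
$a\in\cA$.

We begin with the two routine parts. Let $a=a_1\cdots a_m$ be a reduced word for
$(\phi_i)$. Replacing each $a_l$ by $a_l-\phi_{i_l}^{(k)}(a_l)$ gives a reduced
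word $a^{(k)}$ for $(\phi_i^{(k)})$, and $\|\pi^{(k)}(a-a^{(k)})\|\to0$. Thus
$\phi^{(k)}(a)\to0=\phi(a)$. As $\phi^{(k)}=\phi$ on $D$, it follows that
$\phi^{(k)}\to\phi$ pointwise on $\cA$. Consequently, for $a,b\in\cA$,
$$\|\pi(a)\pi(b)\xi\|=\lim_k\|\pi^{(k)}(a)\pi^{(k)}(b)\xi^{(k)}\|
\le\liminf_k\|\pi^{(k)}(a)\|\ \|\pi(b)\xi\|,$$
and so $\|\pi(a)\|\le\liminf_k\|\pi^{(k)}(a)\|$.

For the upper bound, consider the $C^*$-algebra of bounded sequences modulo null
sequences,
$$B=\prod\nolimits_k\B(H^{(k)})\Big/\bigoplus\nolimits_k\B(H^{(k)}).$$
The class $[z^{(k)}]$ of a sequence has norm $\limsup_k\|z^{(k)}\|$. Define
$\sigma:\cA\to B$ by $\sigma(a)=[\pi^{(k)}(a)]$. By \eqref{factor}, there are
unital $*$-homomorphisms $\rho_i:A_i\to B$ with $\rho_i\pi_i=\sigma$ on $\cA_i$,
and they agree on $D$. The projections $q_i=[p_i^{(k)}]$ are mutually
orthogonal. For $a\in\cA_i$, the relations \eqref{rel} on $H^{(k)}$ read
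$$(1-p_i^{(k)})\,\pi^{(k)}(a)\,(1-p_i^{(k)})
=\pi^{(k)}\big(\phi_i^{(k)}(a)\big)(1-p_i^{(k)}).$$
Since $\|\phi_i^{(k)}(a)-\phi_i(a)\|\to0$, this gives \eqref{relq} on
$\pi_i(\cA_i)$, and by density on $A_i$. Let $\rho:A\to B$ be given by
Proposition \ref{ext}. Then $\rho\pi=\sigma$, because the two agree on each
$\cA_i$. Hence for every $a\in\cA$
\[\limsup_k\|\pi^{(k)}(a)\|=\|\rho(\pi(a))\|\le\|\pi(a)\|.\qedhere\]
\end{proof}

In terms of random variables, the theorem takes the following form.

\begin{cor}
Let each of the families $X^{(k)}$, $Y^{(k)}$, $X$, $Y$ generate a
$C^*$-probability space with faithful GNS representation. If $X^{(k)}\sto X$ and
$Y^{(k)}\sto Y$, then $(X^{(k)},Y^{(k)})\sto(X,Y)$ in the corresponding reduced
free products.
\end{cor}

\begin{proof}
Take for $\cA_1$ and $\cA_2$ the algebras of $*$-polynomials in the two sets of
variables, and pull the states back by evaluation. By hypothesis, the GNS
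representations of the resulting states can be identified with the evaluation
maps. Now apply Theorem \ref{main} with $D=\CC$.
\end{proof}

\section{Varying the amalgam}

Gao and Kunnawalkam Elayavalli \cite[Corollary 1.2]{GK} extended Theorem
\ref{main} to amalgams that depend on $k$. Proposition \ref{ext} gives this as
well. We use their formulation by norm ultraproducts.

Let $\phi_i:A_i\to D$ and $\phi_i^{(k)}:A_i^{(k)}\to D^{(k)}$ be conditional
expectations onto unital subalgebras of unital $C^*$-algebras, all with faithful
GNS representations. Let $A$ and $A^{(k)}$ be the reduced free products over $D$
and $D^{(k)}$, with conditional expectations $\phi$ and $\phi^{(k)}$. Fix a free
ultrafilter $\U$ on $\N$, and mark ultraproducts of algebras and of maps by a
superscript $\U$. Thus $D^\U\subset A_i^\U\subset A^\U=\prod_kA^{(k)}/\U$.

\begin{thm}[\cite{GK}]
Let $\rho_i:A_i\to A_i^\U$ be unital embeddings with a common restriction
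$\rho_0:D\to D^\U$, such that $\phi_i^\U\rho_i=\rho_0\phi_i$. Then they extend
to an embedding $\rho:A\to A^\U$ with $\phi^\U\rho=\rho_0\phi$.
\end{thm}

\begin{proof}
By \eqref{rel}, the projections $q_i=[p_i^{(k)}]_\U$ in
$B=\prod_k\B(H^{(k)})/\U$ are mutually orthogonal and satisfy \eqref{relq}.
Proposition \ref{ext} yields a $*$-homomorphism $\rho$, with range in $A^\U$. If
$a\in A_i^\circ$, then $\phi_i^\U(\rho_i(a))=0$, so $\rho_i(a)$ has a
representative whose $k$-th term lies in $\ker\phi_i^{(k)}$. Hence $\phi^\U\rho$
vanishes on reduced words, and therefore $\phi^\U\rho=\rho_0\phi$. If
$\rho(a)=0$, then $\phi(b^*a^*ab)=0$ for all $b\in A$, since $\rho_0$ is
injective. Thus $a$ vanishes on the dense subspace $A\xi$ of $H$, and $a=0$.
\end{proof}

\end{document}
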